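\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\newcommand{\Vt}{V_{\mathrm{tet}}}
\newcommand{\Vf}{V_{\mathrm{face}}}
\newcommand{\Ve}{V_{\mathrm{edge}}}
\title[A short proof of a $0.4129$ lower bound]
{A short proof of a $0.4129$ lower bound for the three-dimensional Blaschke--Lebesgue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
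We give a short proof that a convex body of constant width $w$ in $\R^3$ has volume greater than $0.4129\,w^3$. This contains Jiang's recent bound $0.41275\,w^3$.

There are two cases. If the circumradius is close to Jung's bound, the body contains a nearly regular tetrahedron. We make that tetrahedron regular by an affine map and control the distortion with one average over its symmetry group. For all other circumradii, the bound is a linear combination of three integral inequalities for the support function, with polynomial integrands. No computer is needed.
\end{abstract}
\maketitle

\section{Introduction}
Let $K\subset\R^3$ be a convex body with support function $h_K$. It has \emph{constant width} $w$ when $h_K(u)+h_K(-u)=w$ for all unit vectors $u$. The Blaschke--Lebesgue problem in dimension three is to find the least value of $\Vol(K)/w^3$ among such bodies.

\subsection{Historical context}
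The planar problem was solved by Lebesgue \cite{Lebesgue} and Blaschke \cite{Blaschke}, and the answer is the Reuleaux triangle. In space the expected minimizers, following Bonnesen and Fenchel \cite{BF}, are Meissner's two bodies, of volume $0.41986\ldots\,w^3$. Kawohl and Weber \cite{KW} survey this conjecture.

Chakerian \cite{Chakerian} proved $\Vol(K)/w^3\ge0.3649\ldots$ in 1966. Three improvements appeared in 2026. Nishioka \cite{Nishioka} obtained $4\pi/33=0.3807\ldots$ from spherical harmonics. Hyra \cite{Hyra} used the circumscribed ball to obtain $0.4041\ldots$ analytically, and $0.41104\ldots$ with a finite certificate. Jiang \cite[Theorem~1.1]{Jiang} then reached $0.41275$ by a computer-free argument with three ranges of the circumradius.

The purpose of this paper is to simplify the proof of Jiang's theorem. The simpler argument also gives a slightly better constant.

\begin{theorem}[Main theorem]\label{thm:main}
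If $K\subset\R^3$ is a convex body of constant width $w>0$, then
\[
 \boxed{\Vol(K)>0.4129\,w^3>\frac{1651}{4000}\,w^3.}
\]
\end{theorem}

\subsection{The proof at a glance}
By scaling, take $w=1$. Let $R$ be the circumradius of $K$, and set
\[
 \varepsilon=4R^2-1,\qquad \varepsilon_0=\frac{100}{203}.
\]
Jung's theorem \cite{Jung} says that $0\le\varepsilon\le1/2$.

\paragraph{Near-Jung circumradius: $\varepsilon\ge\varepsilon_0$.}
Four points of $K$ span a nearly regular tetrahedron, and each point of the tetrahedron is the center of an explicit ball contained in $K$. We pull these balls back to the regular tetrahedron and measure them along a fixed family of rays. The resulting volume is the integral of a polynomial with positive coefficients in the ray lengths. It is therefore enough to bound the geometric mean of these lengths over each symmetry orbit.

The strategy of counting volume around a contact tetrahedron is Jiang's. So are the deficit bound of Lemma~\ref{lem:deficit}, the determinant bound of Lemma~\ref{lem:affine}, and the idea of cancelling anisotropy by symmetry, which \cite{Jiang} applies to the faces. The new step is to do all the geometry on the regular tetrahedron. Lemma~\ref{lem:average} then replaces the separate perturbation estimates for faces, dihedral angles, spindles and face-edge sectors in \cite[Sections~4 and~5]{Jiang}.

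\paragraph{The remaining circumradii: $\varepsilon\le\varepsilon_0$.}
The point of $K$ opposite a given boundary point lies in the circumscribed ball. Integrating this fact over the boundary is Hyra's idea, which we know from its presentation in \cite[Section~6]{Jiang}. We integrate it with a weight that is linear in the support function. After integration by parts, only the volume and two second moments remain. One moment is bounded by expanding a square. The other is bounded by a variant of Nishioka's spectral argument \cite{Nishioka}. This takes the place of the radial function, the tangent majorant and the cap profiles, and no intermediate range is needed.

\subsection{Constants and computational scope}
All numerical work is in Section~\ref{sec:end} and can be done by hand. No result of \cite{Hyra,Jiang,Nishioka} is assumed. The standard facts on support functions that we use are stated where needed and can be found in \cite{Schneider}.

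\subsection{Organization}
Section~\ref{sec:statement} states the near-Jung estimate. Section~\ref{sec:width} contains two consequences of constant width, and Section~\ref{sec:tet} proves the estimate. Section~\ref{sec:rest} treats the other circumradii and finishes the proof.

\section{The near-Jung geometric estimate}\label{sec:statement}
A body $K$ of constant width one has diameter one. For $x_1,\dots,x_4\in K$, the \emph{deficits}
\[
 \delta_{ij}=1-|x_i-x_j|^2\quad(i\ne j),\qquad D=\sum_{i<j}\delta_{ij}
\]
are therefore nonnegative. Let $\gamma=\arccos(1/3)$, and define
\begin{equation}\label{eq:constants}
 \Vt=\frac{\sqrt2}{12},\qquad
 \Vf=4\gamma-\frac{4\pi+\sqrt2}{3},\qquad
 \Ve=\gamma\left(\frac{11}4-\frac{\pi\sqrt3}2\right).
\end{equation}
For $0\le D<1$ let
\[
 \eta=\eta(D)=-\frac3{16}\log(1-D)-\frac D{12}.
\]
This function is increasing and vanishes at $0$.

\begin{theorem}[Near-Jung estimate]\label{thm:near}
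If a body $K$ of constant width one contains four points with total deficit $D<1$, then
\[
 \Vol(K)\ge\sqrt{(1-D)(1+D/2)}\,
 \Bigl(\Vt+\bigl(1-\tfrac54\eta\bigr)\Vf+(1-3\eta)\Ve\Bigr).
\]
\end{theorem}

\section{Constant width and the edge deficit}\label{sec:width}
Throughout this section $K$ has constant width one. The first lemma is the deficit inequality of \cite[Lemma~3.1]{Jiang}, with a shorter proof.

\begin{lemma}[Deficit bound]\label{lem:deficit}
If $\varepsilon>1/3$, then $K$ contains four points with $D\le1/\varepsilon-2$.
\end{lemma}
\begin{proof}
Center the smallest ball containing $K$ at the origin. Its center lies in the convex hull of the contact points. By Carath\'eodory's theorem there are $n\le4$ points $x_i\in K$ with $|x_i|=R$, and positive weights with $\sum\lambda_i=1$ and $\sum\lambda_ix_i=0$. For each $i$ we have $\sum_j\lambda_j|x_i-x_j|^2=2R^2$, that is,
\begin{equation}\label{eq:balance}
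 \sum_{j\ne i}\lambda_j\delta_{ij}=1-2R^2-\lambda_i.
\end{equation}
Hence $\lambda_i\le1-2R^2<1/3$. This forces $n=4$, and any two weights have sum at least $1-2(1-2R^2)=\varepsilon$. Summing \eqref{eq:balance} over $i$ gives
\[
 \varepsilon D\le\sum_{i<j}(\lambda_i+\lambda_j)\delta_{ij}=3-8R^2=1-2\varepsilon.\qedhere
\]
\end{proof}

For a convex combination $x=\sum\mu_ix_i$ of any points, and any $y\in\R^3$, we have the variance identity
\begin{equation}\label{eq:variance}
 |y-x|^2=\sum_i\mu_i|y-x_i|^2-W,\qquad
 W=\sum_{i<j}\mu_i\mu_j|x_i-x_j|^2.
\end{equation}
Write $r(W)=1-\sqrt{1-W}$.

\begin{lemma}[Inscribed balls]\label{lem:balls}
If all $x_i$ lie in $K$, then $K$ contains the closed ball with center $x$ and radius $r(W)$.
\end{lemma}
\begin{proof}
By \eqref{eq:variance}, each $y\in K$ satisfies $|y-x|\le\sqrt{1-W}$. Thus $h_K(u)=1-h_K(-u)\ge x\cdot u+r(W)$ for all unit vectors $u$.
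\end{proof}

\section{Volume of the tetrahedron, face regions and edge spindles}\label{sec:tet}
Fix $K$ and $x_1,\dots,x_4$ as in Theorem~\ref{thm:near}.

\subsection{Passing to the regular tetrahedron}
Let $S$ be a regular tetrahedron centered at the origin, with unit edges and vertices $v_1,\dots,v_4$. Its volume is $\Vt$ and its dihedral angle is $\gamma$. Its symmetry group $\Gamma$ realizes all $24$ permutations of the vertices, and $\mathbb E_g$ will denote the average over $g\in\Gamma$. Let $\varphi$ be the affine map with $\varphi(v_i)=x_i$, and let $A$ be its linear part.

\begin{lemma}\label{lem:affine}
We have $(\det A)^2\ge(1-D)(1+D/2)$, and
$\mathbb E_g|Agz|^2=(1-D/6)|z|^2$ for all $z\in\R^3$.
\end{lemma}
\begin{proof}
Write $z=\sum\zeta_iv_i$ with $\sum\zeta_i=0$. Then $|z|^2=-\sum_{i<j}\zeta_i\zeta_j$ and
\[
 |Az|^2=-\sum_{i<j}\zeta_i\zeta_j|x_i-x_j|^2
 =|z|^2+\sum_{i<j}\delta_{ij}\zeta_i\zeta_j.
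\]
Averaging over $\Gamma$ replaces every $\delta_{ij}$ by $D/6$, which gives the second claim.

For the first we argue as in \cite[Lemma~4.1]{Jiang}. The form $|Az|^2$ is a convex combination of the six forms $|z|^2+D\zeta_i\zeta_j$. Each of these has eigenvalues $1-D$, $1+D/2$ and $1$. For $(i,j)=(1,2)$ the eigenvectors are $\zeta=(1,-1,0,0)$, $(1,1,-1,-1)$ and $(0,0,1,-1)$. The claim follows because $\log\det$ is concave on positive definite matrices.
\end{proof}

\subsection{A fixed family of rays}
We use rays $p+s(p-q)$, $s>0$, indexed by two kinds of pairs $(p,q)$.
\begin{itemize}
\item In a \emph{face pair}, $p$ is in the relative interior of a face of $S$, and $q$ is the opposite vertex.
\item In an \emph{edge pair}, $p$ is in the relative interior of an edge $v_iv_j$, and $q$ lies on the circle $|q-v_i|=|q-v_j|=1$, in the shorter open arc between the other two vertices.
\end{itemize}
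This circle has radius $\sqrt3/2$ and is centered at the midpoint of the edge. The arc subtends the angle $\gamma$. We describe an edge pair by the signed distance $a\in(-\frac12,\frac12)$ of $p$ from the midpoint and the angle $\psi\in(0,\gamma)$ of $q$ along the arc.

Let $\mathcal F$ and $\mathcal E$ be the sets of face pairs and edge pairs. Define a $\Gamma$-invariant measure $\nu$ on $\mathcal F\cup\mathcal E$ as follows: for each face it is uniform with total mass $\Vt$, and for each edge it is $\frac18\dd a\dd\psi$. For a positive continuous function $t$ on $\mathcal F\cup\mathcal E$, put
\[
 X(t)=S\cup\{p+s(p-q):(p,q)\in\mathcal F\cup\mathcal E,\ 0<s\le t(p,q)\}.
\]

\begin{lemma}[Volume along the rays]\label{lem:rays}
We have
\begin{equation}\label{eq:rays}
 \Vol X(t)=\Vt+\int_{\mathcal F}(3t+3t^2+t^3)\dd\nu
 +\int_{\mathcal E}(3t^2+2t^3)\dd\nu.
\end{equation}
For the function $t_0(p,q)=|p-q|^{-1}-1$, the two integrals equal $\Vf$ and $\Ve$.
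\end{lemma}
\begin{proof}
Use barycentric coordinates with respect to $S$. On the rays from the face $v_1v_2v_3$ their signs are $(+,+,+,-)$. For the edge $v_1v_2$ with midpoint $m$, we have $q-m=\alpha(v_3-m)+\beta(v_4-m)$ with $\alpha,\beta>0$, and $\alpha+\beta\ge1$ by the triangle inequality. So the first two coordinates of $q$ are nonpositive and the last two are positive. The signs on the rays from this edge are therefore $(+,+,-,-)$. Hence $S$, the four face regions and the six edge regions are pairwise disjoint.

The pyramid with apex $q$ over an element of the opposite face has volume $\mathrm d\nu$. Dilating it from $q$ by the factor $1+t$ adds the volume $((1+t)^3-1)\dd\nu$. For an edge, take cylindrical coordinates about its line. The point $p+s(p-q)$ has radius $s\sqrt3/2$, angle $\psi+\pi$ and height $(1+s)a$. This parametrization is injective, with volume element $\frac34s(1+s)\dd s\dd a\dd\psi$. Integrating in $s$ proves \eqref{eq:rays}.

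For $t=t_0$, a face region together with $S$ forms, up to a null set, a sector of the unit ball centered at $q$. Its solid angle is $3\gamma-\pi$ by Girard's formula. So the first integral is $4(\gamma-\pi/3-\Vt)=\Vf$. For an edge pair, $1+t_0=(\frac34+a^2)^{-1/2}$, so the second integral is
\[
 \frac{6\gamma}8\int_{-1/2}^{1/2}
 \left(\frac2{(\frac34+a^2)^{3/2}}-\frac3{\frac34+a^2}+1\right)\mathrm da
 =\frac{3\gamma}4\left(\frac83-\frac{2\pi}{\sqrt3}+1\right)=\Ve.\qedhere
\]
\end{proof}

\subsection{Symmetrizing the ray lengths}
For a pair $(p,q)$ with $p=\sum\mu_iv_i$ in barycentric coordinates, let
\[
 W_0(p)=\sum_{i<j}\mu_i\mu_j,\qquad
 W(p)=\sum_{i<j}\mu_i\mu_j(1-\delta_{ij}).
\]
At most three $\mu_i$ are nonzero, so $0<W\le W_0\le1/3$. Since $|q-v_i|=1$ whenever $\mu_i>0$, identity \eqref{eq:variance} gives $|p-q|=\sqrt{1-W_0(p)}>4/5$. Therefore
\[
 t_0(p,q)=\frac{r(W_0(p))}{|p-q|}<\frac14.
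\]
From now on take
\[
 t(p,q)=\frac{r(W(p))}{|A(p-q)|}.
\]
Lemma~\ref{lem:balls}, applied at $x=\varphi(p)$, shows that $\varphi(X(t))\subset K$. Hence
\begin{equation}\label{eq:inclusion}
 \Vol(K)\ge|\det A|\,\Vol X(t).
\end{equation}

\begin{lemma}[Orbit averages]\label{lem:average}
For every pair $(p,q)$ and every $k>0$,
\[
 \mathbb E_g\,t(gp,gq)^k\ge(1-k\eta)\,t_0(p,q)^k.
\]
\end{lemma}
\begin{proof}
For $0<W\le1/3$,
\[
 \frac{\mathrm d\log r(W)}{\mathrm d\log W}=\frac12+\frac1{2\sqrt{1-W}}\le\frac98.
\]
Since $W(gp)\le W_0(gp)=W_0(p)$, it follows that
\[
 \log\frac{t(gp,gq)}{t_0(p,q)}
 \ge\frac98\log\frac{W(gp)}{W_0(p)}-\frac12\log\frac{|Ag(p-q)|^2}{|p-q|^2}.
\]
We average both terms using concavity of the logarithm. The ratio $W(gp)/W_0(p)$ is a weighted mean of the six numbers $1-\delta_{ij}$, and each weight has average $1/6$ over $\Gamma$. So
\[
 \mathbb E_g\log\frac{W(gp)}{W_0(p)}
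 \ge\frac16\sum_{i<j}\log(1-\delta_{ij})\ge\frac16\log(1-D).
\]
By Lemma~\ref{lem:affine},
\[
 \mathbb E_g\log\frac{|Ag(p-q)|^2}{|p-q|^2}\le\log\left(1-\frac D6\right)\le-\frac D6.
\]
Thus $y=t(gp,gq)/t_0(p,q)$ satisfies $\mathbb E_g\log y\ge-\eta$. Now use $y^k\ge1+k\log y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}]
As $\nu$ is $\Gamma$-invariant, we may average the integrands of \eqref{eq:rays} over $\Gamma$ and apply Lemma~\ref{lem:average} to each monomial. The averaged edge integrand is at least $(1-3\eta)(3t_0^2+2t_0^3)$. With $P=3t_0+3t_0^2+t_0^3$, the averaged face integrand is at least
\[
 P-3\eta t_0(1+t_0)^2\ge P-\eta(1+t_0)P\ge\bigl(1-\tfrac54\eta\bigr)P.
\]
Hence $\Vol X(t)\ge\Vt+(1-\frac54\eta)\Vf+(1-3\eta)\Ve$. Combine this with \eqref{eq:inclusion} and Lemma~\ref{lem:affine}.
\end{proof}

\section{The remaining circumradii: three integral inequalities}\label{sec:rest}

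\begin{theorem}[Circumradius estimate]\label{thm:far}
Let $0\le\varepsilon\le1/2$. If a body $K$ of constant width one lies in a ball of radius $\frac12\sqrt{1+\varepsilon}$, then
\[
 \Vol(K)\ge\frac\pi6\left(1-3\cdot\frac{2800\varepsilon+113}{1400\varepsilon+20493}\right).
\]
\end{theorem}

\subsection{Support-function identities}
Center the ball at the origin, and let $h$ be the support function of the doubled body $2K$ on $\mathbb S^2$. We may assume that $h$ is smooth. To see this, average the rotated copies of $h$ against smooth probability densities on $\mathrm{SO}(3)$ concentrating at the identity. The averages are smooth support functions of bodies with the same constant width, contained in the same ball. They converge uniformly to $h$, so the volumes converge.

Let $\nabla$ be the covariant derivative on $\mathbb S^2$, and let $\av{\cdot}$ denote the mean over $\mathbb S^2$. We use three standard facts about a smooth support function \cite{Schneider}. The boundary point with outer normal $u$ is $\nabla h+hu$. The tensor $\nabla^2h+hI$ is positive semidefinite. The volume of the body is $\frac{4\pi}3\av{h\det(\nabla^2h+hI)}$.

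Write $h=1+f$. Constant width means that $f$ is odd. Set
\[
 Q=\nabla^2f+fI,\qquad T=\tr Q=\Delta f+2f,\qquad J=\det Q,\qquad N=|\nabla f|^2+f^2.
\]
The functions $f,T$ are odd and $J,N$ are even. Odd terms have mean zero and will be dropped without comment. Positivity of $I+Q$ at $u$ and $-u$ shows that both eigenvalues of $Q$ lie in $[-1,1]$. Therefore
\begin{equation}\label{eq:pointwise}
 1+T+J=\det(I+Q)\ge0,\qquad T^2=\tr(Q^2)+2J\le2+2J.
\end{equation}
The argument involves just three numbers:
\[
 E=-\av{J},\qquad F=\av{f^2},\qquad G=\av{f^2(1+J)}.
\]

\begin{lemma}\label{lem:identities}
We have $\Vol(K)=\frac\pi6(1-3E)$ and
\[
 \av{fT}=-2E,\qquad \av{NfT-4NJ}=2F-2G,\qquad \av{N}=2E+3F.
\]
\end{lemma}
\begin{proof}
Let $C=TI-Q$ be the cofactor tensor of $Q$, so that $CQ=JI$ and $\tr C=T$. On the unit sphere $\dv\nabla^2f=\nabla\Delta f+\nabla f$, which gives the classical identity $\dv C=0$. Also $\nabla N=2Q\nabla f$. Hence
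\begin{align*}
 \dv(C\nabla f)&=\tr\bigl(C(Q-fI)\bigr)=2J-fT,\\
 \dv(NC\nabla f)&=N(2J-fT)+2J|\nabla f|^2=4NJ-NfT-2f^2J.
\end{align*}
Both divergences have mean zero, and $\av{f^2J}=G-F$. This proves the first two displayed identities. The third follows from $\av{fT}=\av{2f^2-|\nabla f|^2}=3F-\av N$. Finally,
\[
 8\Vol(K)=\frac{4\pi}3\av{(1+f)(1+T+J)}=\frac{4\pi}3\av{1+J+fT}=\frac{4\pi}3(1-3E).\qedhere
\]
\end{proof}

\subsection{The three inequalities}
\begin{proof}[Proof of Theorem~\ref{thm:far}]
\emph{The enclosing ball.} The boundary point of $2K$ with outer normal $-u$ has squared norm $|\nabla f(u)|^2+(1-f(u))^2$, and this is at most $1+\varepsilon$. So $\varepsilon-N+2f\ge0$. Moreover $f\le\sqrt{1+\varepsilon}-1<4$. By \eqref{eq:pointwise} and Lemma~\ref{lem:identities},
\begin{align*}
 0&\le\av{(1+T+J)(4-f)(\varepsilon-N+2f)}\\
 &=\av{(1+J)(4\varepsilon-4N-2f^2)}+\av{fT(8-\varepsilon+N)}\\
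 &=4\varepsilon(1-E)-4(2E+3F)-2G-2(8-\varepsilon)E+\av{NfT-4NJ}.
\end{align*}
The weight $4-f$ was chosen to produce the last mean, which equals $2F-2G$. Collecting terms,
\begin{equation}\label{eq:one}
 (24+2\varepsilon)E+10F+4G\le4\varepsilon.
\end{equation}

\emph{A square.} In the same way,
\[
 0\le\av{(1+T+J)\bigl(f+\tfrac3{20}\bigr)^2}=G+\frac9{400}(1-E)-\frac35E,
\]
so that
\begin{equation}\label{eq:two}
 4G\ge\frac{249E-9}{100}.
\end{equation}

\emph{The spectrum.} Expand $f=\sum f_\ell$ in spherical harmonics. Only odd degrees $\ell$ occur, and $T=-\sum\kappa_\ell f_\ell$, where $\kappa_\ell=\ell(\ell+1)-2$ takes the values $0,10,28,54,\dots$. None of these lies strictly between $10$ and $28$. Hence
\[
 0\le\sum_\ell(\kappa_\ell-10)(\kappa_\ell-28)\av{f_\ell^2}
 =\av{(T+10f)(T+28f)}=\av{T^2}-76E+280F.
\]
By \eqref{eq:pointwise}, $\av{T^2}\le2-2E$. Thus
\begin{equation}\label{eq:three}
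 10F\ge\frac{39E-1}{14}.
\end{equation}

Substituting \eqref{eq:two} and \eqref{eq:three} in \eqref{eq:one} and multiplying by $700$ gives
\[
 (1400\varepsilon+20493)E\le2800\varepsilon+113.
\]
Since $\Vol(K)=\frac\pi6(1-3E)$, the theorem follows.
\end{proof}

\subsection{Endpoint arithmetic and completion}\label{sec:end}
We use the bounds
\[
 3.141592<\pi<3.141593,\quad 1.414213<\sqrt2<1.414214,\quad
 \sqrt3<1.732051,\quad \gamma>1.230959.
\]
The last one holds because $\gamma=\pi/2-\arcsin(1/3)$ and $\arcsin(1/3)<0.339837$. Indeed, successive terms of the arcsine series at $1/3$ have ratio below $1/9$, so its sum is less than the first four terms plus $9/8$ times the fifth. Substitution in \eqref{eq:constants} gives
\[
 \Vt>0.11785,\qquad \Vf>0.26364,\qquad \Ve>0.03606.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w=1$, and let $\varepsilon=4R^2-1$, where $R$ is the circumradius of $K$.

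If $\varepsilon\le\varepsilon_0=100/203$, apply Theorem~\ref{thm:far} with $\varepsilon_0$. Since
\[
 \frac{2800\varepsilon_0+113}{1400\varepsilon_0+20493}=\frac{302939}{4300079}<0.07045,
\]
we get $\Vol(K)>\frac\pi6\cdot0.78865>0.4129$.

If $\varepsilon\ge\varepsilon_0$, Lemma~\ref{lem:deficit} gives four points of $K$ with $D\le0.03$. As $-\log0.97<0.0305$, we have
\[
 \eta\le\eta(0.03)<0.00322,\qquad
 \sqrt{(1-D)(1+D/2)}\ge\sqrt{0.98455}>0.99224.
\]
Theorem~\ref{thm:near} now yields
\begin{align*}
 \Vol(K)&>0.99224\,(0.11785+0.995975\cdot0.26364+0.99034\cdot0.03606)\\
 &>0.99224\cdot0.41614>0.4129.\qedhere
\end{align*}
\end{proof}

\begin{remark}[Where slack remains]
By Jung's theorem, Theorem~\ref{thm:far} with $\varepsilon=1/2$ applies to every body of width one. On its own it gives $\Vol(K)>11\pi/84=0.41139\ldots$, which already exceeds Hyra's certified bound. The tetrahedron is needed only for $R>0.6108$. At $D=0$, Theorem~\ref{thm:near} gives $\Vt+\Vf+\Ve=0.41756\ldots$. This is below the volume of the Meissner bodies, so the Bonnesen--Fenchel conjecture is out of reach of these two estimates.
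\end{remark}

\end{document}
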